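\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}[1][n]{\mathfrak{S}_{#1}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\cuteq}{\sqsubseteq}
\newcommand{\lc}[2]{{}^{#2}\!#1}
\newcommand{\Des}{\operatorname{D}_R}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\fqsym}{\operatorname{FQSym}}
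\newcommand{\qsym}{\operatorname{QSym}}
\newcommand{\nsym}{\operatorname{NSym}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title[The biHecke monoids categorify FQSym]{The biHecke monoids categorify the Malvenuto--Reutenauer Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hivert, Schilling and Thi\'ery expected the biHecke monoids of the
symmetric groups to explain the Hopf algebra $\fqsym$ of permutations,
as the $0$-Hecke algebras explain quasi-symmetric functions. We confirm
this. For any finite Coxeter group, we construct an exact parabolic
induction for biHecke monoids and prove a Mackey formula. In type $A$,
the Grothendieck groups then form the Hopf algebra $\fqsym$ over $\Z$.
The simple modules give a basis that extends the ribbons and has explicit
Littlewood--Richardson rules. Each of Reading's Hopf subalgebras that
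contains the ribbons is spanned by part of this basis, and is categorified
by a quotient tower. We also describe the elements of the monoid by
Bruhat chains and bound their number.

\smallskip\noindent\textsc{R\'esum\'e.}
Nous construisons une induction parabolique exacte pour les mono\"ides de
biHecke, et \'etablissons une formule de Mackey. En type $A$, les groupes
de Grothendieck forment alors l'alg\`ebre de Hopf $\fqsym$. Les modules
simples en fournissent une base positive qui prolonge celle des rubans.
Des tours quotients cat\'egorifient les sous-alg\`ebres de Hopf de Reading
contenant les rubans.
\end{abstract}

\maketitle

\section{Introduction}

Krob and Thibon~\cite{KT} showed that the modules over the $0$-Hecke
algebras $H_0(\sg)$, under induction and restriction, form the Hopf algebra
$\qsym$ of quasi-symmetric functions. The combinatorics of $\qsym$ comes,
through the descent map, from the Malvenuto--Reutenauer Hopf algebra
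$\fqsym$~\cite{MR,DHT}. One would therefore like to enlarge the $0$-Hecke
algebras so as to reach $\fqsym$ itself. Hivert, Schilling and
Thi\'ery~\cite{HST,HSTlong} proposed the biHecke monoids $M(\sg)$ for this
role, having proved that they have $n!$ simple modules.

There is an obstruction. By a theorem of Bergeron, Lam and Li~\cite{BLL},
a tower of algebras that yields dual Hopf algebras under ordinary induction
and restriction has dimensions $r^n n!$. But $|M(\sg[1])|=1$ and
$|M(\sg[2])|=3$. In this paper, we keep ordinary restriction and replace
ordinary induction by an analogue of Harish-Chandra induction. The two
functors are not adjoint, but they satisfy a Mackey formula, and they give
exactly the Hopf structure of $\fqsym$.

Here is the closest earlier work. Virmaux~\cite{Virmaux} obtained partial
categorifications of $\fqsym$ and of two of its subalgebras from towers of
semilattices. Aliniaeifard and Thiem~\cite{AT} realized $\fqsym$ on the
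superclass functions of a tower of groups. In their construction, as
in~\cite{Super}, one works with a subspace of the class functions, and the
idea of using non-adjoint functors for product and coproduct is already
present. We use the whole module category, and our functors lift those of
Krob and Thibon. For the $0$-Hecke modules on weak order intervals of $\sg$,
induction, restriction and a Mackey formula appear in~\cite{DHT,JKLO};
Proposition~\ref{prop.T} is their biHecke counterpart. The analogues for
Coxeter groups of the product and coproduct of $\fqsym$ are studied
in~\cite{Huang}.

We first fix notation and recall what we need from~\cite{HST,HSTlong}, and
then state the main theorem.

\subsection{Coxeter groups}

Let $W$ be a finite Coxeter group with generators $(s_i)_{i\in I}$, length
function $\ell$ and longest element $w_0$. We write $\le_L$, $\le_R$ and
$\le_B$ for the left, right and Bruhat orders, and $\Des(x)$ for the set of
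right descents of $x$. Standard facts can be found in~\cite{BB,GP}.

For $J\subseteq I$, let $\lc WJ$ and $W^J$ be the sets of minimal
representatives of the cosets $W_Jx$ and $xW_J$. Each $x\in W$ factors
uniquely as $x=x_J\,\lc xJ$, with $x_J\in W_J$ and $\lc xJ\in\lc WJ$, and
the lengths add. Moreover $\lc WJ=[1,\lc{w_0}J]_R$. \emph{Deodhar's lemma}
states that, for $d\in\lc WJ$ and $i\in I$,
\begin{equation}\label{eq.deodhar}
  \text{either } ds_i\in\lc WJ,\qquad\text{or } ds_i=s_jd \text{ for some } j\in J.
\end{equation}
It implies that the maps $x\mapsto x_J$ and $x\mapsto\lc xJ$ preserve right
order.

\subsection{The biHecke monoid and its modules}
\label{ss.recall}

Functions act on the right. Let $x.\pi_i$ be the longer, and $x.\opi_i$ the
shorter, of $x$ and $xs_i$. The \emph{biHecke monoid} $M=M(W)$ is generated
by all these functions, and $H_0(W)$ by the $\pi_i$ alone. We write $\pi_w$
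for the product of the $\pi_i$ along a reduced word for $w$. Modules are
finite-dimensional right modules over $\C$, and $G_0(M)$ is their
Grothendieck group.

A subset $J$ is a \emph{left block} of $w$ if $W_Jw=wW_K$ for some
$K\subseteq I$. The minimal element $v=\lc wJ$ of this coset is then a
\emph{cutting point} of $w$, written $v\cuteq w$. Comparing lengths shows that
$y\mapsto v^{-1}yv$ maps the generators of $W_J$ onto those of $W_K$.

The \emph{translation module} $T_w$ has basis $(t_u)_{u\le_R w}$. Put
$q=w_0w^{-1}$, so that $u\le_R w$ if and only if $\ell(qu)=\ell(q)+\ell(u)$.
Then
\begin{equation}\label{eq.T}
  t_u.f=\begin{cases}t_{u.f}&\text{if }(qu).f=q\,(u.f),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $\pi_i$ and $\opi_i$ act on $t_u$ as they do on $u$ when $us_i\le_R w$,
and both kill $t_u$ otherwise.

We use the Borel submonoid $B=\{f\in M\mid w_0.f=w_0\}$, which contains
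$H_0(W)$. Conjugation by $x\mapsto w_0x$ exchanges $\pi_i$ with $\opi_i$, and
$B$ with the submonoid $M_1$ of~\cite{HST}. The following results are stated
in~\cite[Sections 2--6]{HST} and proved in~\cite{HSTlong}.
\begin{enumerate}[(F1)]
\item Every $f\in M$ preserves left order. Its fixed points, which are the
  image of an idempotent power of $f$, form an interval in left order. Every
  interval $[1,w]_L$ is the image of an idempotent of $M$.
\item The relation $\cuteq$ is a partial order with minimum $1$. Each of its
  intervals is a sublattice of right order.
\item One has $u\le_B u.f$ for all $f\in B$. The simple $B$-modules are the
  pairwise non-isomorphic one-dimensional modules $L_u$, $u\in W$, on which
  $f$ acts by $1$ if $u.f=u$ and by $0$ otherwise.
\item The top of $T_w$ is a simple module $S_w$. The $S_w$ are pairwise
  non-isomorphic and exhaust the simple $M$-modules. The composition factors
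  of $T_w$ are the $S_v$ with $v\cuteq w$, each occurring once.
\end{enumerate}

Let $\Z W$ be the free abelian group with basis $(\bF_u)_{u\in W}$. The
\emph{characteristic} of an $M$-module $V$ records its composition factors
over $B$:
\[
  \ch V:=\sum_{u\in W}\,[V:L_u]\;\bF_u\ \in\ \Z W .
\]

\subsection{Free quasi-symmetric functions}

The Hopf algebra $\fqsym$ is $\bigoplus_{n\ge0}\Z\sg$. For $u\in\sg[a]$ and
$v\in\sg[b]$, the product $\bF_u\bF_v$ is the sum of the $\bF_w$ over the
shuffles $w$ of $u_1\cdots u_a$ and $(v_1+a)\cdots(v_b+a)$. The coproduct is
\[
  \Delta\bF_w=\sum_{a=0}^n\bF_{\std(w_1\cdots w_a)}\otimes\bF_{\std(w_{a+1}\cdots w_n)},
\]
where $\std$ denotes standardization. The sums of the $\bF_u$ over the left
descent classes are the \emph{ribbons}. They span the Hopf subalgebra $\nsym$
of noncommutative symmetric functions.

More generally, choose a lattice congruence of right order on each $\sg$. If
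the sums over the congruence classes span a Hopf subalgebra, we call it a
\emph{congruence subalgebra}. Reading~\cite[Corollary 1.4]{Reading} proved
that this happens for all his $\mathcal H$-families of congruences. Examples
are $\nsym$, the Loday--Ronco algebra of binary trees, and the algebra of
twisted Baxter permutations.

\begin{theorem}\label{thm.main}
Equip $\bigoplus_{n\ge0}G_0(M(\sg))$ with the product given by parabolic
induction (Definition~\ref{def.ind}) and the coproduct given by restriction.
\begin{enumerate}[(i)]
\item Both functors are exact, and $\ch$ is an isomorphism of graded Hopf
  algebras onto $\fqsym$.
\item Restricting modules to $H_0(\sg)$ turns these functors into those of
  Krob and Thibon, and induces the descent map $\fqsym\to\qsym$.
\item The elements $\bS_w:=\ch S_w$ form a basis of $\fqsym$ that contains
  the ribbons. Its structure constants for product and coproduct are
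  nonnegative, and are given by the rules of Theorem~\ref{thm.LR}.
\item Every congruence subalgebra containing $\nsym$ is spanned by a subset of
  this basis. Under the same functors, it is the Grothendieck Hopf algebra of
  a tower of quotients of the algebras $\C M(\sg)$, each containing
  $\C H_0(\sg)$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section~\ref{sec.cut} relates the cutting poset to lattice congruences.
Parabolic induction and its Mackey formula are the subject of
Section~\ref{sec.ind}. In Section~\ref{sec.T}, we compute the two functors on
translation modules and simple modules, and obtain the characters of $M(W)$.
Section~\ref{sec.A} attaches a quotient of $\C M(W)$ to each lower set of the
cutting poset. All of this holds for any finite Coxeter group. We specialize
to type $A$ in Section~\ref{sec.hopf}, where Theorem~\ref{thm.main} is proved.

The other question raised in~\cite{HST} is to find a summation formula for
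$|M(W)|$. We do not settle it. Section~\ref{sec.A} gives such a formula for the
quotient algebras. Section~\ref{sec.size} describes the elements of $M(W)$ and
shows that $\log|M(\sg)|\le n^2\log\log n+O(n^2)$.

\section{The cutting poset and lattice congruences}
\label{sec.cut}

This section collects the order-theoretic tools. The first two lemmas restate
material from~\cite[Section 2]{HST} in the form that we need.

\subsection{Tilings and descent classes}

\begin{lemma}\label{lem.tile}
If $J$ is a left block of $w$ and $v=\lc wJ$, then
\[
  [1,w]_R=\{yu\mid y\le_R w_J,\ u\le_R v\}.
\]
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ holds because $x\mapsto x_J$ and $x\mapsto\lc xJ$
preserve right order. Conversely,
$yu\le_R yv=v(v^{-1}yv)\le_R v(v^{-1}w_Jv)=w$.
\end{proof}

The \emph{top $w$-descent class} is
\[
  C_w:=[1,w]_R\ \setminus\bigcup_{v\cuteq w,\ v\ne w}[1,v]_R .
\]
Note that $w\in C_w$.

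\begin{lemma}\label{lem.partition}
The interval $[1,w]_R$ is the disjoint union of the $C_v$ with $v\cuteq w$.
\end{lemma}
\begin{proof}
Let $u\le_R w$. By (F2), there is a least $v\cuteq w$ with $u\le_R v$, and
$v\cuteq v'$ for every $v'\cuteq w$ with $u\le_R v'$. Hence $u$ lies in $C_v$
and in no other $C_{v'}$.
\end{proof}

\subsection{Lattice congruences}

The classes of a lattice congruence of right order are intervals, and the map
sending an element to the top of its class preserves
order~\cite[Section 2]{Reading}.

\begin{proposition}\label{prop.cong}
Let $\equiv$ be a lattice congruence of $(W,\le_R)$ for which $\{1\}$ is a
class. Then the tops of the classes form a lower set of $(W,\cuteq)$.
\end{proposition}
\begin{proof}
Let $w$ be a top, and let $v\cuteq w$ be the minimal element of $W_Jw=wW_K$.
Suppose that $v$ is not a top. Then $v\equiv vs_i$ for some $i\notin\Des(v)$.

If $i\in K$, then $vs_i=s_jv$ with $j\in J$. Taking meets with $s_j$ gives
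$1=v\wedge s_j\equiv s_jv\wedge s_j=s_j$, which is excluded.

If $i\notin K$, taking joins with $w$ gives $w\equiv w\vee vs_i$. Since $w$ is
a top, $vs_i\le_R w$. So $s_i\le_R v^{-1}w\in W_K$, contradicting $i\notin K$.
\end{proof}

\section{Parabolic induction for $M(W)$}
\label{sec.ind}

The construction rests on one observation: $M(W)$ acts on the set of cosets
$W_Jx$, and it maps one coset to another through an element of $M(W_J)$.

\subsection{Levi and parabolic submonoids}

For $j\in J$, the operators $\pi_j$ and $\opi_j$ act on each coset $\sigma W_J$,
$\sigma\in W^J$, as they do on $W_J$. They therefore generate a copy of $M(W_J)$
inside $M$. We denote the restriction to it by $\Res_J$.

\begin{lemma}\label{lem.cocycle}
For $f\in M$ and $d\in\lc WJ$, there are unique $f_{[d]}\in M(W_J)$ and
$d*f\in\lc WJ$ such that
\[
  (yd).f=(y.f_{[d]})\,(d*f)\qquad\text{for all }y\in W_J.
\]
They satisfy $(fg)_{[d]}=f_{[d]}\,g_{[d*f]}$ and $d*(fg)=(d*f)*g$.
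\end{lemma}
\begin{proof}
Uniqueness follows from that of the parabolic factorization. In the first case
of~\eqref{eq.deodhar} one has $(yd).\pi_i=y\,(d.\pi_i)$, and in the second
$(yd).\pi_i=(y.\pi_j)\,d$. The same holds with bars, which proves existence for
the generators. If it holds for $f$ and $g$, then composing shows that it holds
for $fg$, with the stated formulas.
\end{proof}

\begin{definition}\label{def.ind}
The \emph{parabolic submonoid} attached to $J$ is
\[
  \mathcal P_J:=\{f\in M\mid W_J.f\subseteq W_J\}=\{f\in M\mid 1*f=1\}.
\]
The morphism $f\mapsto f_{[1]}$ retracts $\mathcal P_J$ onto $M(W_J)$, so any
$M(W_J)$-module $V$ is a $\mathcal P_J$-module. Its \emph{parabolic induction} is
\[
  \Ind_J V=\Ind_J^I V:=V\otimes_{\C\mathcal P_J}\C M .
\]
\end{definition}

For $J=\emptyset$, the monoid $\mathcal P_J$ is the Borel submonoid $M_1$.

\begin{proposition}\label{prop.ind}
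There is a natural isomorphism $\Ind_JV\cong\bigoplus_{d\in\lc WJ}V\otimes d$,
under which
\begin{equation}\label{eq.ind}
  (v\otimes d).\pi_i=\begin{cases}
    v\otimes (d.\pi_i)&\text{if }ds_i\in\lc WJ,\\
    (v.\pi_j)\otimes d&\text{if }ds_i=s_jd\text{ with }j\in J,
  \end{cases}
\end{equation}
and likewise with bars. In particular, $\Ind_J$ is exact. As an $H_0(W)$-module,
$\Ind_JV$ is the ordinary induction of $V$ from $H_0(W_J)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem.cocycle}, the rule $(v\otimes d).f=(v.f_{[d]})\otimes(d*f)$
makes $V'=\bigoplus_dV\otimes d$ into an $M$-module satisfying~\eqref{eq.ind}.
The map $v\otimes f\mapsto(v\otimes1).f$ is $\mathcal P_J$-balanced, so it defines
a morphism $\Ind_JV\to V'$. It sends $v\otimes\pi_d$ to $v\otimes d$, because
$y.\pi_d=yd$ for $y\in W_J$. It thus suffices to show that the $v\otimes\pi_d$
span $\Ind_JV$.

By (F1), there is an idempotent $e\in M$ with image $W_J$. It lies in
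$\mathcal P_J$ and acts as the identity on $V$. For $f\in M$, the elements $f$ and
$f_{[1]}\pi_{1*f}$ agree on $W_J$, so $ef=ef_{[1]}\pi_{1*f}$. Therefore
\[
  v\otimes f=v\otimes ef=(v.f_{[1]})\otimes\pi_{1*f},
\]
as required.

Finally, $\C H_0(W)$ is a free left $\C H_0(W_J)$-module on the $\pi_d$. In the two
cases of~\eqref{eq.ind}, the product $\pi_d\pi_i$ equals $\pi_{d.\pi_i}$ and
$\pi_j\pi_d$, respectively. This gives the last statement.
\end{proof}

\subsection{The Mackey formula}

Let $J,K\subseteq I$ and $z\in\lc WJ\cap W^K$. Let $K_z$ be the set of $k\in K$
such that $zs_k=s_jz$ for some $j\in J$. Conjugation by $z$ identifies $W_{K_z}$
with a standard parabolic subgroup of $W_J$. An $M(W_J)$-module $V$ thus gives an
$M(W_{K_z})$-module $V^z$, on which $\pi_k$ and $\opi_k$ act as $\pi_j$ and $\opi_j$.

\begin{theorem}\label{thm.mackey}
There are natural isomorphisms
\[
  \Res_K\Ind_JV\cong\bigoplus_{z\in\lc WJ\cap W^K}\Ind_{K_z}^KV^z
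\]
and, when $J\subseteq K$, also $\Ind_K^I\Ind_J^KV\cong\Ind_J^IV$.
\end{theorem}
\begin{proof}
We use the double coset decomposition of~\cite[Section 2.1]{GP}. The elements of
$\lc WJ$ are the products $zc$, where $z\in\lc WJ\cap W^K$ and $c\in W_K$ is minimal
in $W_{K_z}c$. This factorization is unique, and the lengths add. So sending
$v\otimes c\in\Ind_{K_z}^KV^z$ to $v\otimes zc$ defines a linear isomorphism from
the right-hand side to the left-hand side.

Let $i\in K$. If $cs_i$ is minimal in its coset, then $zcs_i\in\lc WJ$ and
$(zc).\pi_i=z\,(c.\pi_i)$. Otherwise $cs_i=s_kc$ with $k\in K_z$, and then
$zcs_i=s_jzc$, where $zs_k=s_jz$. In both cases~\eqref{eq.ind} shows that the
isomorphism commutes with $\pi_i$. The same applies to $\opi_i$.

The second isomorphism is $(v\otimes c)\otimes d\mapsto v\otimes cd$, for
$c\in W_K\cap\lc WJ$ and $d\in\lc WK$. If $ds_i\in\lc WK$, then $\pi_i$ and $\opi_i$
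act on both sides through $d$ alone. If $ds_i=s_kd$ with $k\in K$, then
$cds_i=cs_kd$, and they act on both sides as $\pi_k$ and $\opi_k$ do on $v\otimes c$.
\end{proof}

\section{Translation modules and the characteristic map}
\label{sec.T}

We now show that the two functors take translation modules to sums of translation
modules, and deduce their effect on all modules. When an element of $W_J$ indexes an
$M(W_J)$-module, its cutting points and its descent class are taken in $W_J$.

\subsection{Induction and restriction of translation modules}

For $u\in W_J$, set $\hat u:=u\,\lc{w_0}J$. For $\sigma\in W^K$ with $\sigma\le_R w$,
set $w|_\sigma:=(\sigma^{-1}w)_K\in W_K$.

\begin{proposition}\label{prop.T}
There are isomorphisms
\begin{align*}
  \Ind_JT_u&\cong T_{\hat u},& t_y\otimes d&\mapsto t_{yd},\\
  \Res_KT_w&\cong\bigoplus_{\sigma\in W^K,\ \sigma\le_R w}T_{w|_\sigma},&
  t_{\sigma y}&\mapsto t_y\in T_{w|_\sigma}.
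\end{align*}
\end{proposition}
\begin{proof}
Since $W_J\hat u=W_Jw_0$, the set $J$ is a left block of $\hat u$. By
Lemma~\ref{lem.tile}, the interval $[1,\hat u]_R$ consists of the $yd$ with
$y\le_R u$ and $d\in\lc WJ$. So the first map is bijective. If $ds_i\in\lc WJ$, then
$yds_i\le_R\hat u$, and $\pi_i$ and $\opi_i$ act on both sides through $d$. If
$ds_i=s_jd$ with $j\in J$, then $yds_i\le_R\hat u$ if and only if $ys_j\le_R u$. In
that case they act on both sides as $\pi_j$ and $\opi_j$ do on $t_y$.

For $\sigma\in W^K$ and $y\in W_K$, one has $\sigma y\le_R w$ if and only if
$\sigma\le_R w$ and $y\le_R\sigma^{-1}w$. The last condition is equivalent to
$y\le_R w|_\sigma$. So the second map is bijective. The same equivalence, applied to
$ys_k$, shows that it commutes with $\pi_k$ and $\opi_k$ for $k\in K$.
\end{proof}

The images of the following maps are the left antisymmetric submodules
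of~\cite[Section 5.2]{HST}.

\begin{lemma}\label{lem.embed}
Let $J$ be a left block of $w$, and $v=\lc wJ$. Then
\[
  \phi_{v,w}\colon T_v\to T_w,\qquad t_u\mapsto\sum_{y\le_R w_J}(-1)^{\ell(y)}\,t_{yu}
\]
is an injective morphism of $M$-modules.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.tile}, the map is well defined and injective. If $us_i\in\lc WJ$,
then $yus_i\le_R w$ if and only if $us_i\le_R v$. So $\pi_i$ and $\opi_i$ act on every
$t_{yu}$ as they do on $t_u$.

If $us_i=s_ju$ with $j\in J$, both generators kill $t_u$. They also kill the terms of
the sum with $ys_j\not\le_R w_J$. The other terms come in pairs $\{y,ys_j\}$, with
opposite signs and equal images.
\end{proof}

\subsection{The characteristic map}

Set $\bH_w:=\sum_{u\le_R w}\bF_u$. Part (i) of the next theorem amounts to the
decomposition matrix of~\cite{HST,HSTlong}; we include its short proof.

\begin{theorem}\label{thm.ch}
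\begin{enumerate}[(i)]
\item The map $\ch\colon G_0(M)\to\Z W$ is an isomorphism, with
  $\ch T_w=\bH_w$ and $\bS_w:=\ch S_w=\sum_{u\in C_w}\bF_u$.
\item Under $\ch$, the functors $\Ind_J$ and $\Res_K$ become the maps
  \[
    \bF_y\mapsto\sum_{d\in\lc WJ}\bF_{yd}\quad(y\in W_J),\qquad
    \bF_{\sigma y}\mapsto\bF_y\quad(\sigma\in W^K,\ y\in W_K).
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
By (F3), the monoid $B$ acts triangularly on the basis $(t_u)$. If $f\in B$ fixes
$u$, then by (F1) it fixes all of $[u,w_0]_L$, and in particular the element $qu$
of~\eqref{eq.T}. So $t_u$ contributes the composition factor $L_u$, and
$\ch T_w=\bH_w$. The classes of the $T_w$ form a basis of $G_0(M)$ by (F4), and the
$\bH_w$ form a basis of $\Z W$. Hence $\ch$ is an isomorphism. The formula for $\bS_w$
follows by induction on $\cuteq$, comparing (F4) with Lemma~\ref{lem.partition}.

Both functors are exact, so it suffices to check (ii) on translation modules. There it
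follows from the bijections between bases in Proposition~\ref{prop.T}.
\end{proof}

\subsection{Littlewood--Richardson rules}

\begin{theorem}\label{thm.LR}
\begin{enumerate}[(i)]
\item Let $u\in W_J$. The composition factors of $\Ind_JS_u$ are the $S_w$ such that
  $w\cuteq\hat u$ and $w_J\in C_u$, each occurring once.
\item Let $w\in W$ and $y\in W_K$. Then
  \[
    [\Res_KS_w:S_y]=\#\{\sigma\in W^K\mid \sigma y\in C_w\text{ and }y\cuteq w|_\sigma\}.
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By exactness, $\Ind_JS_u$ is a quotient of $T_{\hat u}$. Its characteristic is
therefore a sum of distinct $\bS_w$ with $w\cuteq\hat u$. These have disjoint supports
by Lemma~\ref{lem.partition}, so $\bS_w$ occurs if and only if $\bF_w$ does. By
Theorem~\ref{thm.ch}, this means that $w_J\in C_u$.

(ii) Call the right-hand side $c(w,y)$. By M\"obius inversion on the cutting poset, it
suffices to prove that $\sum_{v\cuteq w}c(v,y)=[\Res_KT_w:S_y]$. By
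Proposition~\ref{prop.T} and (F4), this reads
\[
  \sum_{v\cuteq w}c(v,y)=\#\{\sigma\in W^K\mid \sigma\le_R w\text{ and }y\cuteq w|_\sigma\}.
\]
Only those $\sigma$ with $\sigma y\le_R w$ contribute to either side. Fix one, and let
$v$ be the unique cutting point of $w$ with $\sigma y\in C_v$. We must show that
$y\cuteq v|_\sigma$ if and only if $y\cuteq w|_\sigma$.

Consider the component $T_{v|_\sigma}\to T_{w|_\sigma}$ of $\Res_K\phi_{v,w}$. It is
nonzero, because $t_\sigma$ has coefficient $1$ in $\phi_{v,w}(t_\sigma)$. So the top of
$T_{v|_\sigma}$ is a composition factor of $T_{w|_\sigma}$, and (F4) gives
$v|_\sigma\cuteq w|_\sigma$. One implication follows by transitivity. For the other,
suppose that $y\cuteq w|_\sigma$. Then $y$ and $v|_\sigma$ are cutting points of
$w|_\sigma$, and $y\le_R v|_\sigma$ since $\sigma y\le_R v$. Hence $y\cuteq v|_\sigma$
by (F2).
\end{proof}

\subsection{Characters and tensor products}

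The characteristic determines every trace, by an analogue of the Frobenius formula.

\begin{theorem}\label{thm.frob}
Let $V$ and $V'$ be $M$-modules.
\begin{enumerate}[(i)]
\item If $f\in M$ has fixed point set $[a,b]_L$, and $x=ab^{-1}w_0$, then
  \[
    \tr(f,V)=\sum_{u\ge_L x}[V:L_u].
  \]
  In particular, $\tr(f,S_w)=\#\{u\in C_w\mid u\ge_L x\}$.
\item Define a product on $\Z W$ by $\bF_u\star\bF_v:=\bF_{u\wedge_L v}$, using the meet
  of left order. Then $\ch(V\otimes V')=\ch V\star\ch V'$, where $M$ acts diagonally. So
  the basis $(\bS_w)$ also has nonnegative structure constants for $\star$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We may assume that $V=T_w$. By~\eqref{eq.T}, the trace counts the pairs $u\le_L qu$
contained in $[a,b]_L$. Right multiplication by $a^{-1}$ is an isomorphism from $[a,b]_L$
to $[1,ba^{-1}]_L$~\cite[Proposition 3.1.6]{BB}, so this number depends only on $q$ and
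$ba^{-1}$. As $w_0x^{-1}=ba^{-1}$, we may replace $[a,b]_L$ by $[x,w_0]_L$. The number is
then $\#\{u\le_R w\mid u\ge_L x\}$.

(ii) By (F1), an element of $B$ fixes both $u$ and $v$ if and only if it fixes
$u\wedge_L v$. Hence $L_u\otimes L_v\cong L_{u\wedge_L v}$.
\end{proof}

\section{Quotients attached to lower sets of the cutting poset}
\label{sec.A}

The $w$-biHecke algebra of~\cite{HST} is the image of $\C M$ in $\End(T_w)$, and is Morita
equivalent to the incidence algebra of the interval $[1,w]_\cuteq$. We need this for
several translation modules at once.

\begin{definition}
For a nonempty lower set $Z$ of $(W,\cuteq)$, let $A_Z$ be the image of $\C M$ in
$\prod_{w\in Z}\End(T_w)$.
\end{definition}

\begin{theorem}\label{thm.A}
The simple $A_Z$-modules are the $S_w$ with $w\in Z$, and their projective covers are the
$T_w$. The algebra $A_Z$ is Morita equivalent to the incidence algebra of $(Z,\cuteq)$, and
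\[
  \dim A_Z=\sum_{w\in Z}|C_w|\cdot\bigl|[1,w]_R\bigr| .
\]
\end{theorem}
\begin{proof}
The regular module of $A_Z$ embeds in a direct sum of modules $T_w$ with $w\in Z$. As $Z$ is
a lower set, (F4) gives the list of simple modules.

Let $P$ be the projective cover of $S_v$ over $A_Z$. Since $T_v$ has top $S_v$, there is a
surjection $p\colon P\to T_v$. For $w\in Z$, the space $\Hom(P,T_w)$ has dimension
$[T_w:S_v]$. So it vanishes unless $v\cuteq w$, and it is then spanned by
$\phi_{v,w}\circ p$. Hence every morphism $P\to T_w$ kills $\ker p$. But $P$ embeds in a
direct sum of such $T_w$, so $\ker p=0$ and $P\cong T_v$.

Thus $\Hom(T_v,T_w)$ is spanned by the injection $\phi_{v,w}$ if $v\cuteq w$, and is zero
otherwise. Rescale these maps so that $\phi_{v,w}\circ\phi_{1,v}=\phi_{1,w}$. Then
$\phi_{v,w}\circ\phi_{u,v}=\phi_{u,w}$, since the two sides are proportional and have the
same nonzero composite with $\phi_{1,u}$. So the endomorphism algebra of the projective
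generator $\bigoplus_{w\in Z}T_w$ is the incidence algebra of $Z$. Finally,
$\dim A_Z=\sum_{w\in Z}\dim S_w\dim T_w$.
\end{proof}

\begin{example}\label{ex.hecke}
Let $Z=\{\lc{w_0}J\mid J\subseteq I\}$ be the set of cutting points of $w_0$. Every $T_w$
with $w\in Z$ embeds in $T_{w_0}=\C W$, so $A_Z$ is the Hecke group algebra $\mathcal HW$
of~\cite{HT}. Since $[1,\lc{w_0}J]_R=\lc WJ$, the sets $C_w$ with $w\in Z$ are the left
descent classes. For any lower set $Z'$ containing $w_0$, the algebra $A_{Z'}$ maps onto
$\mathcal HW$, and so contains $\C H_0(W)$.
\end{example}

\section{The tower of biHecke monoids in type $A$}
\label{sec.hopf}

Let $W=\sg[a+b]$ and $W_J=\sg[a]\times\sg[b]$. Then $M(W_J)=M(\sg[a])\times M(\sg[b])$, and
$T_{u\times v}$ is the outer tensor product $T_u\boxtimes T_v$. This identifies $G_0(M(W_J))$
with $G_0(M(\sg[a]))\otimes G_0(M(\sg[b]))$, compatibly with $\ch$. The operations of
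Theorem~\ref{thm.main} are
\[
  [V]\,[V']:=[\Ind_J(V\boxtimes V')],\qquad
  \Delta[V]:=\sum_{a+b=n}[\Res_{\sg[a]\times\sg[b]}V].
\]

\subsection{Proof of Theorem~\ref{thm.main}}

(i) Exactness is Proposition~\ref{prop.ind}. The elements $(u\times v)d$ with $d\in\lc WJ$ are
the shifted shuffles of $u$ and $v$. If $w=\sigma y$ with $\sigma\in W^J$ and $y\in W_J$, then
$y=\std(w_1\cdots w_a)\times\std(w_{a+1}\cdots w_n)$. So the two maps of
Theorem~\ref{thm.ch}(ii) are the product of $\fqsym$ and the components of its coproduct.
Their compatibility is lifted to an isomorphism of functors by Theorem~\ref{thm.mackey}.

(ii) The claim on the functors is clear for restriction, and is Proposition~\ref{prop.ind} for
induction. On $L_u$, the generator $\pi_i$ acts by $1$ if $i\in\Des(u)$ and by $0$ otherwise.
This is the simple $H_0(\sg)$-module that corresponds in~\cite{KT} to the fundamental
quasi-symmetric function indexed by $\Des(u)$.

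(iii) This follows from Theorems~\ref{thm.ch} and~\ref{thm.LR}, and Example~\ref{ex.hecke}.

(iv) Let $\mathcal R$ be a congruence subalgebra containing $\nsym$, and let $Z_n\subseteq\sg$
be the set of tops of the classes. Since the ribbon $\bF_{12\cdots n}$ lies in $\mathcal R$, the
identity is alone in its class. By Proposition~\ref{prop.cong}, $Z_n$ is a lower set of the
cutting poset.

For $w\in Z_n$, the interval $[1,w]_R$ is a union of classes. By unitriangularity, the $\bH_w$
with $w\in Z_n$ form a basis of the component $\mathcal R_n$ of degree $n$. As $Z_n$ is a lower
set, so do the $\bS_w$ with $w\in Z_n$. Put $A_n:=A_{Z_n}$. By Theorem~\ref{thm.A}, the map
$\ch$ sends $G_0(A_n)$ isomorphically onto $\mathcal R_n$. Moreover, $A_n$ contains
$\C H_0(\sg)$ because $w_0\in Z_n$.

It remains to see that the two functors preserve modules over these algebras. By
Proposition~\ref{prop.T}, they take translation modules to direct sums of translation modules.
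Since $\mathcal R$ is a Hopf subalgebra and the $\bH_w$ are linearly independent, indices in
$Z_a\times Z_b$ go to indices in $Z_{a+b}$ under induction, and conversely under restriction.
Every module over $A_{a+b}$, or over $A_a\otimes A_b=A_{Z_a\times Z_b}$, is a quotient of a direct
sum of such translation modules. Exactness then gives the claim.

Finally, each $T_y$ with $y\in Z_a\times Z_b$ is the summand $\sigma=1$ of $\Res_JT_{\hat y}$. So
the image of $\C M(W_J)$ in $A_{a+b}$ is exactly $A_a\otimes A_b$, and $(A_n)$ is a tower. \qed

\subsection{Consequences and examples}

Applying (iv) to $\nsym$ and using Example~\ref{ex.hecke}, we obtain a statement dual to that of
Krob and Thibon, for whom the ribbons correspond to projective modules.

\begin{corollary}
Under parabolic induction and restriction, the Hecke group algebras $\mathcal H\sg$ categorify
the Hopf algebra $\nsym$, and their simple modules correspond to the ribbons.
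\end{corollary}

Let $K_0(M)$ be the Grothendieck group of the projective $M$-modules. Recall that $\fqsym$ is
self-dual for the pairing $\langle\bF_u,\bF_v\rangle=\delta_{u,v^{-1}}$~\cite{MR}.

\begin{corollary}
The left adjoints of $\Res$ and $\Ind$ make $\bigoplus_nK_0(M(\sg))$ into a Hopf algebra, again
isomorphic to $\fqsym$. The indecomposable projective modules give the basis dual to $(\bS_w)$.
If $e$ is an idempotent with image $[x,w_0]_L$, then $e\,\C M$ corresponds to
$\sum_{u\ge_R x^{-1}}\bF_u$.
\end{corollary}
\begin{proof}
The left adjoint of $\Res_J$ is ordinary induction. Let $R=\C M(W_J)$. The functor $\Ind_J$ is the
tensor product with the bimodule $X=\Ind_JR$, which is free of finite rank as a left $R$-module by
Proposition~\ref{prop.ind}. So it has the left adjoint $-\otimes_{\C M}\Hom_R(X,R)$.

Left adjoints of exact functors preserve projective modules. The pairing $\dim\Hom(P,V)$ between
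$K_0$ and $G_0$ is perfect, and turns adjoint functors into transposed maps. This proves the first
two statements. The last one follows from $\dim\Hom(e\,\C M,V)=\tr(e,V)$ and
Theorem~\ref{thm.frob}(i).
\end{proof}

\begin{example}
In degrees up to $3$ one has $\bS_w=\bF_w$, except for $\bS_{231}=\bF_{213}+\bF_{231}$ and
$\bS_{312}=\bF_{132}+\bF_{312}$. For instance, $\bS_{21}\bS_1=\bS_{231}+\bS_{321}$.

Take now $w=4312$, so that $C_w=\{1432,4132,4312\}$, and restrict $S_w$ to
$M(\sg[3])\times M(\sg[1])$. The three elements of $C_w$ lie in the coset of $\sigma=1342$, and
$w|_\sigma=321\times1$. Their first three letters standardize to $132$, $312$ and $321$. Only the
last two of these are cutting points of $321$. So Theorem~\ref{thm.LR}(ii) gives
$(\bS_{312}+\bS_{321})\otimes\bS_1$, in agreement with the coproduct of the $\bF_u$.
\end{example}

\section{The size of $M(W)$}
\label{sec.size}

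We close with the monoid itself. This section uses only (F1).

\subsection{Bruhat chains}

For a reflection $t$, let $x.\rho_t$ be the shorter of $x$ and $xt$. Consider a saturated decreasing
chain $c=(w_0=v_0,v_1,\dots,v_k=v)$ in Bruhat order, with $v_j=v_{j-1}t_j$. We set
$\rho_c:=\rho_{t_1}\cdots\rho_{t_k}$. Note that $1.\rho_c=1$ and $w_0.\rho_c=v$.

\begin{theorem}\label{thm.chains}
The elements of $M(W)$ are the maps $x\mapsto(x.\rho_c)\,a$, where $c$ is such a chain, ending at
some $v$, and $\ell(va)=\ell(v)+\ell(a)$.
\end{theorem}
\begin{proof}
Let $f\in M$, with $1.f=a$ and $w_0.f=va$. By (F1), the product $va$ is reduced, and each element of
the image of $f$ is a reduced product $ya$ with $y\le_L v$. Fix $i$, and put $t=as_ia^{-1}$. Then
$i\in\Des(ya)$ if and only if $i\in\Des(a)$ or $yt<_By$. Also, $yt<_By$ implies $vt<_Bv$.

If $i\in\Des(a)$ or $vt>_Bv$, then $i$ is a descent of all the $ya$ or of none. Multiplying $f$ by
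$\pi_i$ or $\opi_i$ then changes at most $a$. In the remaining case,
\begin{equation}\label{eq.fold}
  (ya).\opi_i=(y.\rho_t)\,a,\qquad (ya).\pi_i=(y.\rho_t)\,as_i .
\end{equation}
By (F1) applied to $f\opi_i$, the product $(vt)a=vas_i$ is reduced, so $\ell(vt)=\ell(v)-1$. By
induction on the number of generators, every element of $M$ has the stated form.

Conversely, suppose that $\rho_c\in M$. Then $\rho_c\pi_a$ is the map $x\mapsto(x.\rho_c)a$ whenever
$va$ is reduced. It remains to show that $\rho_c\rho_t\in M$ when $v$ covers $vt$. Choose $a$ of
maximal length such that $va$ and $(vt)a$ are both reduced. As $vta\ne w_0$, there is some
$i\notin\Des(vta)$. Then $i\notin\Des(a)$, and $i\in\Des(va)$ by maximality. The lifting
property~\cite[Proposition 2.2.7]{BB} gives $vta\le_B vas_i$. The lengths agree, so $vta=vas_i$ and
$t=as_ia^{-1}$. By~\eqref{eq.fold}, the element $\rho_c\pi_a\opi_i$ is the map
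$x\mapsto(x.\rho_c\rho_t)a$. Applying the $\opi_j$ along a reduced word for $a^{-1}$ removes the
factor $a$.
\end{proof}

\subsection{An upper bound in type $A$}

\begin{theorem}
Let $n\ge2$, $N=\binom n2$ and $h=\lceil\log_2n\rceil$. Then
\[
  |M(\sg)|\le n!\,2^n\,(4\mathrm e\,h^2)^N .
\]
\end{theorem}
\begin{proof}
There are at most $n!$ choices for $a$ in Theorem~\ref{thm.chains}, so we count the maps $\rho_c$.
Number the positions $0,\dots,n-1$. For $i\neq j$, let $2^{\lambda(i,j)}$ be the size of the smallest
dyadic interval $D(i,j)$ containing $i$ and $j$; thus $1\le\lambda(i,j)\le h$. Let $\Lambda(v)\le Nh$
be the sum of $\lambda$ over the inversions of $v$.

Consider a step of $c$ that exchanges the positions $i<j$ of $v$. Call a position $m$
\emph{intermediate} if $v(j)<v(m)<v(i)$. Since the step is a cover, such an $m$ satisfies $m<i$ or
$m>j$. Let $r$ be the number of intermediate positions in $D(i,j)$. Given $v$ and one of $i$ and $j$,
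the other is determined by $\lambda(i,j)$ and $r$.

The step removes the inversion $(i,j)$. For an intermediate $m<i$, it replaces the inversion $(m,j)$
by $(m,i)$. For an intermediate $m>j$, it replaces $(i,m)$ by $(j,m)$. Nothing else changes. These
replacements never increase $\lambda$, and they decrease it when $m\in D(i,j)$. So $\Lambda$ drops by
at least $r+1$, and the sum of the $r+1$ along $c$ is at most $Nh$.

Two consecutive steps with disjoint transpositions can be exchanged. The result is again a saturated
chain, with the same $\rho_c$. We may therefore put $c$ in Cartier--Foata normal form~\cite{CF}: the
steps are grouped into rounds of disjoint transpositions, and each transposition after the first round
shares a position with one in the previous round. Mark one position of each transposition, choosing a
shared position after the first round. Order each round by its marked positions.

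The chain can be recovered, step by step, from the following data:
\begin{itemize}
\item the set of marked positions of the first round;
\item for each step, the numbers $\lambda$ and $r$, and which of its two positions are marked in the
  next round.
\end{itemize}
For a chain with $k$ steps, there are at most $\binom{Nh}k$ choices for the sequence of the $r$. The
number of maps $\rho_c$ is thus at most
\[
  2^n\sum_{k\le N}(4h)^k\binom{Nh}k\le2^n(4h)^N(\mathrm e\,h)^N.\qedhere
\]
\end{proof}

\end{document}
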